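# Three-dimensional quantum black holes out of equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an infinite-dimensional family of time-dependent three-dimensional quantum black holes, exact to all orders in semi-classical backreaction and with no symmetry assumed. They live on a purely tensional brane in a vacuum AdS₄ Robinson–Trautman spacetime, where the Einstein and Israel equations reduce to a Calabi flow on a disc with a free boundary. The static quantum black holes are precisely the fixed points of this flow. We prove that all data obeying two explicit inequalities relax to branch 1 of the quantum BTZ family. With circular symmetry we classify all end states: a solution either becomes static or loses its mass entirely. Within this class of solutions, branch 2 is unstable towards both relaxation and decay.

## 1 Overview

Semi-classical backreaction is rarely solvable in more than two dimensions. Braneworld holography provides an exception. A classical AdS₄ spacetime ending on a brane is interpreted as a solution of three-dimensional gravity coupled to a large-$c$ conformal field theory (CFT) with a cutoff [1]. Applied to the C-metric braneworlds of Emparan, Horowitz and Myers [2], this gives the quantum BTZ (qBTZ) black hole [3] and its flat and de Sitter relatives [2,4]. These constructions are the subject of the primer by Panella, Pedraza and Svesko [5], whose conventions we adopt.

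The catalogue now includes black holes with both charge and rotation [6], non-linear electrodynamics [7], and horizonless solitons [8]. All are stationary, and all are cut from a version of the C-metric.

Less is known about dynamics. Quasinormal modes have been computed on the fixed qBTZ background [9]. The evaporation proposed in [1,10] has been followed numerically in a large-$D$ expansion [11]. The closest exact work is that of Anber and Sorbo [12], who classified tensional branes in the static C-metric. Their time-dependent branes describe lumps of radiation, while their black holes are static. Saa [13] recently studied relaxation to classical BTZ using three-dimensional Robinson–Trautman metrics with a null fluid. There the evolution law is postulated and the nonlinear evidence is numerical.

The purpose of this article is to solve a time-dependent backreaction problem exactly and to determine the fate of the solutions. The C-metric belongs to the Robinson–Trautman (RT) class [14,15], whose field equation is the two-dimensional Calabi flow [16]. On a closed sphere, Chruściel proved global existence and convergence to the round metric [17] (see also [18]), and the holographic interpretation was developed in [19]. We show that radiating RT spacetimes admit a purely tensional brane. To our knowledge, the induced geometries are the first exact radiating quantum black holes in three dimensions. Here "exact" has its usual RT meaning: the metric is explicit in terms of one function obeying a parabolic equation, whose solutions we prove exist.

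### 1.1 Road map and high-level summary

**Radiating braneworlds.** Section 2 solves the junction conditions. The RT surfaces become discs whose edge is a geodesic, advances at speed $1/\ell$, and carries a fixed normal derivative of the Gauss curvature. Every disc metric with these boundary values generates a solution (Theorem 1). The flow depends on one conserved dimensionless number $\alpha$.

**Time-dependent quantum black holes.** Section 3 gives the brane geometry. With circular symmetry it is a Vaidya form of qBTZ, in which both the mass and the quantum $1/\bar r$ term evolve. Static solutions obey $\lambda(1-\lambda^2)=\alpha$, where $2\pi\lambda$ is the length of the edge. The two roots are the two qBTZ branches.

**Relaxation.** Section 4 finds a monotone energy and a sharp lower bound for it. Together they give global existence and convergence to branch 1, without symmetry or linearization (Theorem 2).

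**Decay.** Section 5 treats arbitrary circularly symmetric data (Theorem 3). For $\alpha>2/(3\sqrt3)$ every such solution decays. This critical value corresponds to the maximal qBTZ mass $1/(24\mathcal G_3)$.

**Appendices.** Appendix A classifies the fixed points. Appendix B proves the analytic estimates.

## 2 Radiating braneworlds

### 2.1 Bulk geometry: AdS Robinson–Trautman

Let $g_{ab}(u,x)$ be a family of two-dimensional metrics with Gauss curvature $K$ and Laplacian $\Delta$, and let $m>0$ be a constant. The line element

$$ds^2=-W\,du^2-2\,du\,dr+r^2g_{ab}\,dx^adx^b,\qquad W=\frac{r^2}{L_4^2}+2r\psi+K-\frac{2m}{r},\tag{2.1}$$

solves the vacuum Einstein equations with $\Lambda_4=-3/L_4^2$ provided [14,19]

$$\partial_ug_{ab}=2\psi\,g_{ab},\qquad \psi=\frac{\Delta K}{12m}.\tag{2.2}$$

Its Weyl tensor squares to $48m^2/r^6$. An important role is played by the trace-free Hessian

$$\mathcal N_{ab}\equiv\nabla_a\nabla_bK-\tfrac12g_{ab}\Delta K.\tag{2.3}$$

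### 2.2 Braneworld construction

A $\mathbb Z_2$-symmetric brane of tension $\tau=(2\pi G_4\ell)^{-1}$ satisfies the Israel conditions when

$$\mathcal K_{ij}=h_{ij}/\ell,\tag{2.4}$$

where $h_{ij}$ is the induced metric and $\mathcal K_{ij}$ is the extrinsic curvature for the outward normal [5]. We set $\ell_3^{-2}=L_4^{-2}-\ell^{-2}$, which is positive, zero or negative for an AdS₃, flat or dS₃ brane.

We look for a brane ruled by the null rays $\partial_r$. It is specified by a moving curve $\Gamma$ in the two-dimensional surface. Denote its unit tangent, outward unit normal, geodesic curvature and outward speed by $s$, $n$, $k$ and $V$, all measured with $g$. The brane is spanned by $\partial_r$, $s$ and $t=\partial_u+Vn$. The non-zero components of its metric are

$$h(\partial_r,t)=-1,\qquad h(s,s)=r^2,\qquad h(t,t)=-W+r^2V^2.\tag{2.5}$$

Let $d(u,x)$ be the signed $g$-distance from $\Gamma$, increasing outward. On $\Gamma$ we have $\partial_ad=n_a$ and $\partial_ud=-V$. The bulk norm of the gradient of $d$ is $1/r$, so $\mathcal K=r\,\hat\nabla\hat\nabla d$ on tangent vectors. Since $d$ is independent of $r$, the only Christoffel symbols needed, besides those of $g$, are

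$$\hat\Gamma^u_{uu}=-\tfrac12\partial_rW,\quad \hat\Gamma^u_{ab}=rg_{ab},\quad \hat\Gamma^a_{uu}=\frac{\nabla^aW}{2r^2},\quad \hat\Gamma^a_{ub}=\psi\,\delta^a_b,\quad \hat\Gamma^a_{rb}=\frac{\delta^a_b}{r}.$$

They give $\mathcal K(\partial_r,\partial_r)=\mathcal K(\partial_r,s)=0$ and

$$\mathcal K(\partial_r,t)=-V,\qquad \mathcal K(s,s)=rk+r^2V,\qquad \mathcal K(t,s)=-r\,\partial_sV.\tag{2.6}$$

Five of the six equations (2.4) are therefore equivalent to $V=1/\ell$ and $k=0$.

For the sixth, differentiating $|\nabla d|_g^2=1$ in $u$ gives $\partial_n\partial_ud=\psi$. Differentiating $\partial_ud=-1/\ell$ along $t$ then gives $\partial_u^2d=-\psi/\ell$. Hence

$$\mathcal K(t,t)=r\left[-\frac{\psi}{\ell}+\frac{r}{\ell^3}-\frac{\partial_rW}{2\ell}-\frac{\partial_nW}{2r^2}\right].$$

Substituting $W$, the terms of order $r^2$ and $r$ cancel against those in $h(t,t)/\ell$, leaving

$$\mathcal K(t,t)-\frac{h(t,t)}{\ell}=\left(\frac K\ell-\partial_n\psi\right)-\frac1{2r}\left(\partial_nK+\frac{6m}{\ell}\right).\tag{2.7}$$

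Two further conditions would overdetermine the problem, but the first bracket vanishes automatically. Indeed, a curve moving with constant normal speed in a metric obeying $\partial_ug=2\psi g$ has

$$t(k)=\partial_n\psi-\psi k-(K+k^2)V.$$

So $k\equiv0$ implies

$$\partial_n\psi=K/\ell\quad\text{on }\Gamma.\tag{2.8}$$

We conclude that the junction conditions hold if and only if

$$\boxed{\;V=\frac1\ell,\qquad k=0,\qquad \partial_nK=-\frac{6m}{\ell}\;}\tag{2.9}$$

These are two boundary conditions for the fourth-order equation (2.2), and one law of motion for the boundary.

### 2.3 A flow on the disc

We keep the region enclosed by $\Gamma$ and take it to be a disc. Pulling back to a fixed disc $D$ replaces $dx^a$ by $dx^a+X^adu$ in (2.1), for some vector field $X$. The equations become

$$\partial_ug=2\psi g+\mathcal L_Xg\ \ \text{in }D,\qquad k=0,\quad \partial_nK=-\frac{6m}\ell,\quad g(X,n)=\frac1\ell\ \ \text{on }\Gamma.\tag{2.10}$$

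Conversely, coordinates that follow $dx/du=-X$ return (2.10) to (2.2) and (2.9). Time-dependent diffeomorphisms of $D$ are gauge transformations, and they shift $X$ by any field tangent to $\Gamma$. One allowed choice is $X=-\nabla K/6m$, for which

$$\partial_ug_{ab}=-\frac{1}{3m}\,\mathcal N_{ab}.\tag{2.11}$$

The area of the disc is conserved, since its derivative is $\frac1{6m}\oint\partial_nK+|\Gamma|/\ell=0$. The rescaling $(u,r,g,m)\to(cu,r/c,c^2g,m/c^3)$ leaves (2.1) unchanged, and we use it to set the area to $2\pi$. The Gauss–Bonnet theorem gives $\int_DK=2\pi$. Define

$$\alpha\equiv\frac m\ell,\qquad \lambda(u)\equiv\frac{|\Gamma|}{2\pi}.$$

We call a smooth metric on the closed disc *admissible* if it has area $2\pi$ and satisfies $k=0$ and $\partial_nK=-6\alpha$ on $\Gamma$.

**Theorem 1.** *Every admissible metric is the initial value of a solution of (2.10) on a maximal interval $[0,T)$, smooth for $u>0$. Two copies of the resulting bulk, glued along $\Gamma$, solve the vacuum Einstein equations and the Israel conditions with tension $(2\pi G_4\ell)^{-1}$.*

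The second statement was derived above, and the first is proved in Appendix B. The data consist of a free function of two variables, the conformal factor, subject only to the boundary conditions and the area normalization. Notice that $L_4$ does not appear in (2.10), so one flow describes AdS₃, flat and dS₃ branes.

## 3 Time-dependent quantum black holes

### 3.1 Brane geometry

Carry an angle $\phi\sim\phi+2\pi$ along the vector $t$, and let $b\,d\phi$ be the length element of $\Gamma$. Since $k=0$, we have $\partial_u\log b=\psi$. The induced metric (2.5) is

$$\boxed{\;ds^2=-\left(\frac{r^2}{\ell_3^2}+2r\,\partial_u\log b+K_\Gamma(u,\phi)-\frac{2m}{r}\right)du^2-2\,du\,dr+r^2\,b(u,\phi)^2\,d\phi^2\;}\tag{3.1}$$

where $K_\Gamma$ is the boundary value of $K$. Because the bulk problem is solved exactly, (3.1) solves the induced semi-classical theory to all orders in $\ell$, in the same sense as qBTZ does.

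The dependence on $u$ and $\phi$ is not a coordinate artifact. The Gauss equation gives $R_{ij}=-2h_{ij}/\ell_3^2-E_{ij}$, where $E_{ij}$ is the electric part of the bulk Weyl tensor. The Codazzi equation sets the magnetic part to zero, so $8E_{ij}E^{ij}=48m^2/r^6$ and

$$R_{ij}R^{ij}=\frac{12}{\ell_3^4}+\frac{6m^2}{r^6}.$$

Thus $r$ is a scalar invariant, and so is $|\nabla r|^2=r^2/\ell_3^2+2r\psi+K_\Gamma-2m/r$. For qBTZ the second invariant is a function of the first. This fails whenever $K_\Gamma$ or $\psi|_\Gamma$ is non-constant.

With circular symmetry $b=\lambda(u)$, and the canonically normalized coordinates are $\bar r=\lambda r$ and $d\bar u=du/\lambda$. The term linear in $r$ cancels, leaving

$$\boxed{\;ds^2=-H\,d\bar u^2-2\,d\bar u\,d\bar r+\bar r^2d\phi^2,\qquad H=\frac{\bar r^2}{\ell_3^2}-8\mathcal G_3M(\bar u)-\frac{\ell F(\bar u)}{\bar r}\;}\tag{3.2}$$

with

$$8\mathcal G_3M=-\lambda^2K_\Gamma,\qquad F=2\alpha\lambda^3.\tag{3.3}$$

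Here $\mathcal G_3=G_4/2\ell$, and the zero of mass is the one used for AdS₃ branes. The leading-order CFT stress tensor, $8\pi G_3\langle T^i{}_j\rangle_0=G^i{}_j-\delta^i_j/\ell_3^2$, has the familiar diagonal part $\frac{\ell F}{16\pi G_3\bar r^3}\,\mathrm{diag}(1,1,-2)$. It now also carries a flux, $\langle T^{\bar r}{}_{\bar u}\rangle_0=-\partial_{\bar u}H/(16\pi G_3\bar r)$.

### 3.2 Static solutions

By (2.11), the fixed points are the admissible metrics with $\mathcal N_{ab}=0$. Appendix A shows that these are exactly

$$g_\lambda=\frac{dx^2}{G_\lambda}+G_\lambda\,d\phi^2,\qquad G_\lambda=\lambda^2-(3\lambda^2-2)x^2-2(1-\lambda^2)x^3,\qquad 0\le x\le1,\tag{3.4}$$

with

$$\lambda(1-\lambda^2)=\alpha.\tag{3.5}$$

To recognize the bulk, put $\xi=x/\lambda$ and $\tilde G=G_\lambda/\lambda^2=1-\kappa\xi^2-\mu\xi^3$, where $\kappa=3\lambda^2-2$ and $\mu=2\alpha$. Then $X=-(\tilde G/\ell)\,\partial_\xi$ and $\psi=\tilde G'/2\ell$. Define $\rho$ by $1/r=1/\rho+\xi/\ell$. Taylor's formula for the cubic $\tilde G$ gives

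$$\frac W{r^2}-\frac{\tilde G(\xi)}{\ell^2}=\frac1{L_4^2}-\frac{\tilde G(-\ell/\rho)}{\ell^2},$$

and the bulk metric becomes

$$ds^2=\frac{\ell^2}{(\ell+\xi\rho)^2}\left[-\left(\frac{\rho^2}{\ell_3^2}+\kappa-\frac{\mu\ell}{\rho}\right)du^2-2\,du\,d\rho+\rho^2\left(\frac{d\xi^2}{\tilde G}+\tilde G\lambda^2d\phi^2\right)\right].$$

This is the C-metric of [3,5] in outgoing coordinates, before $\kappa$ is scaled to $\pm1$ or $0$. In the parametrization used there, $\lambda^2=2/(3-\kappa x_1^2)$. Equation (3.3) gives

$$8\mathcal G_3M=\lambda^2(2-3\lambda^2),\qquad F=2\lambda^4(1-\lambda^2).\tag{3.6}$$

**Black hole branches.** Set $\alpha_c\equiv2/(3\sqrt3)$. For $0<\alpha<\alpha_c$, equation (3.5) has two positive roots,

$$\lambda_2<1/\sqrt3<\lambda_1<1.$$

The root $\lambda_1$ lies on branch 1, namely 1a if $\lambda_1^2>2/3$ and 1b if $\lambda_1^2<2/3$. The root $\lambda_2$ lies on branch 2. They merge at $\alpha=\alpha_c$, where $M=1/(24\mathcal G_3)$ and $F=4/27$. For $\alpha>\alpha_c$ there is no static solution.

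We use the AdS₃ names throughout. On flat and dS₃ branes, the static metrics that possess a black hole horizon are the quantum Schwarzschild and Schwarzschild–de Sitter solutions.

## 4 Relaxation of quantum black holes

### 4.1 A monotone energy

On a closed surface the Calabi flow decreases $\int K^2$. Here a boundary term is needed. In the coordinates of (2.2), $\partial_uK=-\Delta\psi-2\psi K$. Including the motion of $\Gamma$,

$$\frac d{du}\int_DK^2=-2\int_DK\Delta\psi-2\int_D\psi K^2+\frac1\ell\oint K^2.$$

Integrating by parts with (2.8) and (2.9),

$$\int_DK\Delta\psi=\frac1{12m}\int_D(\Delta K)^2+\frac1\ell\oint K^2+6\alpha\oint\psi,$$

$$\int_D\psi K^2=-\frac1{6m}\int_DK|\nabla K|^2-\frac1{2\ell}\oint K^2.$$

The three terms in $\oint K^2$ cancel. Next, Bochner's formula on a surface with geodesic boundary reads

$$\int_D\left(|\nabla\nabla K|^2+K|\nabla K|^2-(\Delta K)^2\right)=-\oint\partial_nK\,\partial_s^2K.$$

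The right side vanishes because $\partial_nK$ is constant. Therefore $\int_D[(\Delta K)^2-2K|\nabla K|^2]=2\int_D|\mathcal N|^2$. Finally, $\oint\psi=2\pi\,d\lambda/du$. Altogether,

$$\boxed{\;\mathcal E\equiv Q+12\alpha\lambda,\qquad Q\equiv\frac1{2\pi}\int_DK^2,\qquad \frac{d\mathcal E}{du}=-\frac1{6\pi m}\int_D|\mathcal N|^2\;}\tag{4.1}$$

### 4.2 An energy barrier

We use an inequality of Topping [20, Theorem 1]. Let $\Omega$ be a disc with piecewise regular boundary in a surface with a $C^2$ metric, and let it have area $a$ and perimeter $P$. If $K^*:(0,a)\to\mathbb R$ is the decreasing rearrangement of the curvature on $\Omega$, then

$$4\pi a\le P^2+2\int_0^a(a-y)K^*(y)\,dy.$$

Pair $K^*$ with the function $c_0+c_1(1-y/a)$, where $c_1\ge0$. The Cauchy–Schwarz inequality gives

$$c_0\int_\Omega K+c_1\left(2\pi-\frac{P^2}{2a}\right)\le\sqrt{a\left(c_0^2+c_0c_1+\tfrac13c_1^2\right)}\;\|K\|_{L^2(\Omega)}.\tag{4.2}$$

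We apply this twice.

**A sharp bound on the energy.** Take $\Omega=D$, $c_0=1-3q$ and $c_1=6q$, with $q=(1-\lambda^2)_+\equiv\max(1-\lambda^2,0)$. The left side of (4.2) is $2\pi(1+3q^2)$, and the right side is $2\pi\sqrt{(1+3q^2)Q}$. Hence $Q\ge1+3q^2$, that is,

$$\mathcal E\ge e(\lambda)\equiv1+3(1-\lambda^2)_+^2+12\alpha\lambda.\tag{4.3}$$

The metrics (3.4) saturate this bound. For $\lambda<1$ we have $e'(\lambda)=12[\alpha-\lambda(1-\lambda^2)]$. Thus branch 1 is a local minimum of $e$ and branch 2 is a local maximum.

**Absence of necks.** Glue two copies of $D$ along $\Gamma$. Since $k=0$, the result is a sphere with a $C^2$ metric, with area $4\pi$ and $\int K^2=4\pi Q$. A smooth Jordan curve of length $P$ divides it into discs of areas $a_1$ and $a_2$. Following Hamilton [21], define the isoperimetric ratio

$$\mathcal I\equiv\inf P^2\left(\frac1{a_1}+\frac1{a_2}\right).$$

Apply (4.2) to both discs with $c_0=-2$ and $c_1=6$, and add. Using Cauchy–Schwarz once more, $16\pi-3P^2(a_1^{-1}+a_2^{-1})\le8\pi\sqrt Q$. Therefore

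$$\mathcal I\ge\frac{8\pi}3\left(2-\sqrt Q\right).\tag{4.4}$$

This is useful because of the following statement, proved in Appendix B.

**Continuation lemma.** *Suppose $Q$ is bounded and $\mathcal I$ is bounded away from zero on $[0,T)$. Then $T=\infty$. Moreover, any sequence $u_j\to\infty$ has a subsequence along which the flow, after gauge transformations, converges smoothly on a time interval of fixed length around $u_j$.*

By (4.1), any such limit has constant $\mathcal E$ and hence $\mathcal N_{ab}=0$. It is therefore one of the static solutions of section 3.2.

### 4.3 Nonlinear stability of branch 1

**Theorem 2.** *Let $0<\alpha<\alpha_c$. Suppose an admissible metric, with no symmetry assumed, satisfies*

$$\lambda(0)>\lambda_2,\qquad \mathcal E(0)<e(\lambda_2).\tag{4.5}$$

*Then $T=\infty$, and $g(u)$ converges smoothly, up to diffeomorphisms, to $g_{\lambda_1}$. At late times the brane metric converges locally, with all derivatives, to the branch 1 solution with $8\mathcal G_3M=\lambda_1^2(2-3\lambda_1^2)$.*

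*Proof.* By (4.1) and (4.3), $e(\lambda(u))\le\mathcal E(0)<e(\lambda_2)$. So $\lambda(u)$ never equals $\lambda_2$, and by continuity it stays above $\lambda_2$. Consequently

$$Q=\mathcal E-12\alpha\lambda<e(\lambda_2)-12\alpha\lambda_2=1+3(1-\lambda_2^2)^2<4.$$

By (4.4), $\mathcal I$ is bounded away from zero, and the continuation lemma applies. Every subsequential limit is $g_{\lambda_1}$ or $g_{\lambda_2}$. The latter has energy $e(\lambda_2)>\mathcal E(0)$ and is excluded, so the whole flow converges to $g_{\lambda_1}$. Convergence of the brane metric follows from (3.1). ∎

The conditions (4.5) hold for $g_{\lambda_1}$, and they are open in the $H^2$ norm of the conformal factor. They impose no smallness on higher derivatives. The final mass is fixed in advance by the conserved number $\alpha$.

## 5 Decay of quantum black holes

### 5.1 Circularly symmetric flow

Circular symmetry is preserved by the flow (Appendix B). Write $g=dx^2/G+G\,d\phi^2$ with $0\le x\le1$, so that $K=-G''/2$. The area form is now independent of time, which selects the gauge (2.11). The flow is

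$$\partial_uG=-\frac{G^2G''''}{12m},\tag{5.1}$$

$$G(1)=0,\quad G'(1)=-2,\quad G'(0)=0,\quad \lambda\,G'''(0)=-12\alpha,\tag{5.2}$$

where $\lambda^2=G(0)$. The energy identity becomes

$$\frac{d\mathcal E}{d\bar u}=-\frac{\lambda\mathcal D}{6m},\qquad \mathcal D\equiv\int_0^1G^2(K'')^2dx.\tag{5.3}$$

Since $0\le\mathcal E\le\mathcal E(0)$, the function $G$ is bounded in $H^2(0,1)$, and hence in $C^{1,1/2}$. In particular $\lambda$ is bounded. Moreover $\int\lambda\mathcal D\,d\bar u<\infty$. Below, $c$ and $C$ denote positive constants that do not vary with time.

### 5.2 End states

**Theorem 3.** *For every $\alpha>0$, every circularly symmetric solution exists for all brane times $\bar u\in[0,\infty)$. Exactly one of the following occurs as $\bar u\to\infty$.*

*(i) The solution converges smoothly to a static solution (3.4).*

*(ii) The solution decays: $\lambda\to0$, $F\to0$, and $\int_{\bar u}^{\bar u+1}M^2\,d\bar u'\to0$.*

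*Case (ii) occurs whenever $\alpha>\alpha_c$. It also occurs if $\alpha<\alpha_c$, $\lambda(0)<\lambda_2$ and $\mathcal E(0)<e(\lambda_2)$.*

*Proof.* **Existence for all brane times.** We control the positivity of $G$ by a weighted integral of $1/G$, in the spirit of the thin-film estimates of Bernis and Friedman [22]. Let

$$J=\int_0^1\frac{(1-x)^2(1+2x)}{G}\,dx.$$

By (5.1), $\partial_u(1/G)=G''''/12m$. Four integrations by parts, using (5.2), give

$$\frac{dJ}{d\bar u}=\frac{\alpha-\lambda(1-\lambda^2)}{m}.\tag{5.4}$$

Suppose the range of $\bar u$ were finite. Then $J$ is bounded, and $T=\int\lambda\,d\bar u$ is finite.

The $C^{1,1/2}$ bound gives $G\ge1-x$ on a fixed interval $[1-\delta_0,1]$. Let $\epsilon$ be the minimum of $G$ on $[0,1-\delta_0]$, attained at $x_0$. If $\epsilon<\delta_0$, then $G'(x_0)=0$, including when $x_0=0$. Thus $G\le\epsilon+C|x-x_0|^{3/2}$, which implies $J\ge c\,\epsilon^{-1/3}$ for small $\epsilon$. It follows that

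$$c\,(1-x)\le G\le C\,(1-x).\tag{5.5}$$

So $g$ is uniformly bi-Lipschitz to the round hemisphere, for which $G=1-x^2$, and $\mathcal I$ is bounded away from zero. The continuation lemma gives $T=\infty$, a contradiction.

**Convergence of $\lambda$.** From (5.1), $\|\partial_{\bar u}G\|^2_{L^2}\le C\lambda\mathcal D$, which is integrable in $\bar u$. The change of $G$ across $[\bar u,\bar u+1]$ therefore tends to zero in $L^2$. By the $H^2$ bound, it also tends to zero in $C^1$.

Let $\lambda(\bar u_j)\to\lambda_*>0$ for some sequence $\bar u_j\to\infty$. After shifting each $\bar u_j$ by at most one and passing to a subsequence, we have $\mathcal D\to0$ and $G\to G_*$ in $C^1$. Let $x_*$ be the first zero of $G_*$. On compact subsets of $[0,x_*)$ we have $G''''\to0$ in $L^2$, so the convergence there is in $C^3$. Hence $G_*$ is a cubic on $[0,x_*]$, with $G_*'(0)=0$ and $G_*'''=-12\alpha/\lambda_*<0$.

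If $x_*<1$, then $G_*'(x_*)=0$, because $G_*\ge0$. The concave quadratic $G_*'$ would then be positive on $(0,x_*)$, contradicting $G_*(0)>G_*(x_*)$. So $x_*=1$, $G_*=G_{\lambda_*}$, and $\lambda_*$ solves (3.5).

The limit points of $\lambda(\bar u)$ thus form a finite set. They also form an interval, so $\lambda$ converges. If the limit is positive, the argument above shows that $G\to G_{\lambda_*}$ in $C^1$. Then (5.5) holds uniformly, and the continuation lemma makes the convergence smooth. This is case (i).

**Loss of mass.** If $\lambda\to0$, then $F\to0$ by (3.3). Since $G\ge\lambda^2-Cx^{3/2}$, we have $G\ge\lambda^2/2$ on $[0,\delta]$ with $\delta=c\lambda^{4/3}$. The Sobolev inequality on this interval gives

$$K_\Gamma^2\le C\left(\delta^{-1}\int_0^\delta K^2dx+\delta^3\int_0^\delta(K'')^2dx\right)\le C\left(\lambda^{-4/3}+\mathcal D\right).$$

Therefore

$$(8\mathcal G_3M)^2=\lambda^4K_\Gamma^2\le C\left(\lambda^{8/3}+\lambda^4\mathcal D\right).$$

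The first term tends to zero and the second is integrable in $\bar u$. This is case (ii).

**Criteria for decay.** For $\alpha>\alpha_c$ there is no static solution, so (i) is impossible. Under the last hypothesis of the theorem, (4.3) keeps $\lambda$ below $\lambda_2$ and bounded away from it, which again excludes (i). ∎

On an AdS₃ brane, $H$ has a single positive root $\bar r_+$, the past apparent horizon. It obeys $\bar r_+\le C(|M|^{1/2}+F^{1/3})$. In case (ii) the horizon therefore shrinks to zero in the same time-averaged sense as the mass.

### 5.3 Branch 2 as a threshold

Explicit data are easy to write down. Let $\chi$ be a smooth cutoff, equal to one near $0$ and supported in $[0,1)$. For $0<\lambda<1$ and small $\delta$, the function

$$G=G_\lambda+2\left(1-\lambda^2-\frac\alpha\lambda\right)x^3\,\chi(x/\delta)\tag{5.6}$$

is positive on $[0,1)$ and satisfies (5.2). So admissible data exist for every $\alpha$.

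Now take $\alpha<\alpha_c$ and $\lambda=\lambda_2+\varepsilon$. The coefficient of the correction in (5.6) is $O(\varepsilon)$. The cross term in $\int(G'')^2$ vanishes after two integrations by parts, because $G_\lambda''''=0$. Hence

$$\mathcal E=e(\lambda_2)-6(1-3\lambda_2^2)\,\varepsilon^2+O(\varepsilon^2\delta^3)+O(\varepsilon^3).$$

Fix $\delta$ small. Then $\mathcal E<e(\lambda_2)$ for all small $\varepsilon\neq0$, while the data tend smoothly to $g_{\lambda_2}$ as $\varepsilon\to0$. For $\varepsilon>0$ they relax to branch 1, by Theorem 2. For $\varepsilon<0$ they decay, by Theorem 3. Every branch 2 black hole thus lies on the common boundary of the two basins of attraction.

## 6 Outlook and applications

We have seen that the neutral, static quantum black holes are the equilibria of an exact nonlinear evolution. The two-branch structure and the maximal mass of qBTZ acquire a dynamical meaning: an attractor and an unstable solution merge at $\alpha=\alpha_c$. Three qualifications delimit the result.

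**Boundary conditions.** Our stability and instability statements hold within the RT class, where radiation is purely outgoing and the final state does not rotate. As for all AdS RT spacetimes [19], the metric on the remaining conformal boundary is determined by the solution and depends on time. For an AdS₃ brane, this means that the bath is driven. We make no claim about Dirichlet conditions on the bath.

**Global structure.** The outgoing chart begins at a past singularity at $r=0$ and does not cover the future horizon. Without a brane, extensions across $u=\infty$ generically have limited smoothness [23], and we have not studied them here. In case (ii) of Theorem 3 the brane time $\bar u$ is infinite, but we have not determined whether the bulk time $T$ is.

**The quantum state.** The theorems concern classical braneworlds. Their semi-classical reading rests on the proposal of [1], as it does in the static case. The decay in Theorem 3 resembles the departure of a black hole from the brane discussed in [10,11], since the edge of the disc closes up while its area stays fixed. We do not claim that the flux is Hawking radiation in the Unruh state.

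The metrics (3.1) provide exact non-stationary backgrounds on which to test proposals for generalized entropy, quantum extremal surfaces and holographic complexity. Charged RT spacetimes offer a natural route to extending the construction.

## A Classification of static solutions

Let $g$ be admissible with $\mathcal N_{ab}=0$. The curvature is non-constant, since $\partial_nK\ne0$.

**The disc lies in a surface of revolution.** The field $\epsilon^{ab}\nabla_bK$ is a non-trivial Killing field. Its zeros are therefore non-degenerate and have index $+1$. Since $\nabla K$ points inward on $\Gamma$, the Poincaré–Hopf theorem shows that $K$ has exactly one critical point $o$, its maximum. The gradient lines of $K$ are geodesics running from $\Gamma$ to $o$. So $D$ is star-shaped in polar coordinates about $o$, and $\Gamma$ is transverse to the rays.

The divergence of $\mathcal N_{ab}=0$ shows that $\Delta K+K^2$ is constant. Along every ray, $K$ then obeys the same second-order equation with the same initial data, so it depends only on the distance from $o$. By the Jacobi equation the metric is rotationally symmetric. Write it as $dx^2/G+G\,d\phi^2$, with $x$ increasing towards the pole $x_o$, where $G(x_o)=0$ and $G'(x_o)=-2$. Now $\mathcal N_{ab}=0$ reads $K''=0$. Thus $G$ is a cubic, with $G'''=-2K'<0$.

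**The edge is a circle.** The curve $\Gamma$ is a geodesic, and it is the graph of a $2\pi$-periodic function $x(\phi)$. Anber and Sorbo [12] observed numerically that non-circular embeddings of this type have too long a period to close up. We now prove this.

In terms of arc length, $G\dot\phi=j>0$ and $\dot x^2=G-j^2$. If $x$ is not constant, it oscillates between two simple roots of $G-j^2$, on either side of a local maximum $G_m$ of $G$. For $j^2<w<G_m$, the cubic $G-w$ has three real roots $x_c<x_-<x_+$. The change in angle over one oscillation is

$$\Delta\phi=2\int_{j^2}^{G_m}\frac{j\,dw}{w\sqrt{w-j^2}}\left(\frac1{G'(x_-)}+\frac1{|G'(x_+)|}\right).$$

The values of $1/G'$ at the three roots sum to zero, so $1/G'(x_-)>1/|G'(x_+)|$.

Between the maximum and the pole, regard $(G')^2$ as a function of $G_m-G$. Its derivative is $4K$, which increases, so the function is convex. It vanishes at the maximum and equals $4$ at the pole. Hence $G'(x_+)^2\le4(G_m-w)/G_m$, and

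$$\Delta\phi>2\sqrt{G_m}\int_{j^2}^{G_m}\frac{j\,dw}{w\sqrt{(w-j^2)(G_m-w)}}=2\pi.$$

This contradicts $2\pi$-periodicity.

So $\Gamma$ is a circle on which $G'=0$. Place it at $x=0$. The area condition then gives $x_o=1$. The conditions on $G$ and $G'$ at the two ends fix the cubic to be (3.4), and $\partial_nK=-6\alpha$ becomes (3.5).

## B Existence and continuation

### B.1 Conformal gauge

Identify $D$ with the unit hemisphere, $g_0=4|dz|^2/(1+|z|^2)^2$ for $|z|\le1$, with outward normal $\nu$. By uniformization we may write $g=\sigma^{-2}g_0$. In this appendix derivatives refer to $g_0$. Then

$$K=\sigma^2+\sigma\Delta\sigma-|\nabla\sigma|^2,\qquad \Delta K=\sigma\,\Delta(\Delta+2)\sigma-2|\nabla^2_\circ\sigma|^2,$$

where $\nabla^2_\circ$ is the trace-free Hessian.

The field $X$ must now be holomorphic, with $X\cdot\nu=\sigma/\ell$ on $\Gamma$. As in the conformal-map description of Hele-Shaw flow, we take $X=z\,h(z)\,\partial_z+\text{c.c.}$, where $h$ is the holomorphic function with $\mathrm{Re}\,h=\sigma/\ell$ on $\Gamma$ and $\mathrm{Im}\,h(0)=0$. The system (2.10) becomes

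$$\partial_u\sigma+\frac{\sigma^4}{12m}\Delta^2\sigma=f[\sigma],\qquad \partial_\nu\sigma=0,\qquad \partial_\nu\Delta\sigma=-\frac{6\alpha}{\sigma^2},\tag{B.1}$$

$$f[\sigma]=\frac{\sigma^3|\nabla^2_\circ\sigma|^2-\sigma^4\Delta\sigma}{6m}+X\cdot\nabla\sigma-\frac\sigma2\,\mathrm{div}X.$$

Any conformal automorphism of $D$, applied at a time $u_0$, extends forward to a family $\Phi_u$ that preserves this gauge. To construct it, let $\Phi_u(0)$ follow the field $-X$. This point stays inside $D$, because $-X$ points inward on $\Gamma$. A time-dependent rotation then restores $\mathrm{Im}\,h(0)=0$.

### B.2 Linear theory and local existence

Write $C^s$ for the parabolic Hölder spaces, in which one $u$-derivative counts as four spatial derivatives. Consider

$$\partial_uv+a\,\Delta^2v=f,\qquad \partial_\nu v=0,\qquad \partial_\nu\Delta v=\beta,\qquad v|_{u=0}=v_0,$$

with $a>0$. These boundary operators satisfy the complementing condition, and we use two standard results [24].

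- For non-integer $s>0$, $a\in C^s$ and compatible data, there is a unique solution, and $\|v\|_{C^{4+s}}\le C(\|f\|_{C^s}+\|\beta\|_{C^{1+s}}+\|v_0\|_{C^{4+s}})$. For $s<1$, compatibility means only that the boundary conditions hold at $u=0$.
- For Hölder continuous $a$, $p>6$, and $v$ vanishing near $u=0$, one has $\|v\|_{W^{4,1}_p}\le C(\|f\|_{L^p}+\|\beta\|_{C^s})$ whenever $1-1/p<s<1$. The last norm dominates the usual trace norm.

The constants depend on $a$ only through its lower bound and Hölder norm. The map $\sigma\mapsto X$ is a Schwarz integral at each fixed time. It is bounded on the spaces $C^s$, with an arbitrarily small loss in $s$.

Fix $0<s<1$. Given $\sigma\in C^{4+s}(D\times[0,T_0])$ with initial value $\sigma_0$, solve the linear problem with

$$a=\frac{\sigma_0^4}{12m},\qquad f=f[\sigma]+\frac{\sigma_0^4-\sigma^4}{12m}\Delta^2\sigma,\qquad \beta=-\frac{6\alpha}{\sigma^2},\qquad v_0=\sigma_0.$$

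The maps $\sigma\mapsto f[\sigma]\in C^s$ and $\sigma\mapsto\beta\in C^{1+s}$ are locally Lipschitz in the $C^3$ norm. A function vanishing at $u=0$ has $C^3$ norm at most $CT_0^{1/4}$ times its $C^{4+s}$ norm. This applies both to differences of two such $\sigma$ and to $\sigma-\sigma_0$. So $\sigma\mapsto v$ is a contraction on a suitable ball when $T_0$ is small.

This gives existence and uniqueness for (B.1). Uniqueness shows that circular symmetry about $z=0$ is preserved. Since $f[\sigma]$ contains at most two derivatives, repeated use of the Schauder estimate with cutoffs in time gives smoothness for $u>0$. This completes the proof of Theorem 1.

### B.3 Bounding the conformal factor

Extend $\sigma$ evenly to $S^2\subset\mathbb R^3$, and let $\mathbf c=\int_{S^2}\mathbf x\,d\mu_g$. We claim that

$$Q\le Q_0,\quad \mathcal I\ge\iota>0,\quad |\mathbf c|\le\pi\qquad\Longrightarrow\qquad \|\log\sigma\|_{H^2}\le C(Q_0,\iota).\tag{B.2}$$

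Fix a point $\mathbf p$ and a stereographic coordinate $w$ centred there. Let $P(y)$ be the $g$-length of the circle $|w|=e^y$, and let $a(y)$ be the $g$-area it encloses. Cauchy–Schwarz gives $P^2\le2\pi\,da/dy$, so

$$\frac d{dy}\log\frac a{4\pi-a}\ge\gamma\equiv\frac\iota{2\pi}.$$

For the cap $\mathbf x\cdot\mathbf p\ge\frac12$, the bound on $\mathbf c$ gives $a/2-(4\pi-a)\le\pi$, that is, $a/(4\pi-a)\le5$. Integrating inward from this cap, every cap of round radius $\varrho$ has $g$-area at most $C\varrho^\gamma$. By Cauchy–Schwarz, $\int|K|\,d\mu_g\le C\varrho^{\gamma/2}$ on such a cap.

Now $\Delta\log\sigma=K\sigma^{-2}-1$, and the Green function of $S^2$ has only a logarithmic singularity. Summing over dyadic annuli bounds the difference between $\log\sigma$ and its mean. The area condition then bounds the mean. Thus $\Delta\log\sigma$ is bounded in $L^2$, which proves (B.2).

### B.4 Proof of the continuation lemma

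Fix any $u_0<T$. By Hersch's degree argument [25], applied to the conformal automorphisms of the hemisphere, we may choose the gauge so that $\mathbf c(u_0)=0$. All constants below are independent of $u_0$.

**Hölder continuity.** Let $\varphi$ be a time-independent function with $\partial_\nu\varphi=0$. Integrating (2.10) by parts, the boundary terms cancel and

$$\frac d{du}\int_D\varphi\,d\mu_g=\frac1{6m}\int_DK\,\Delta\varphi\,d\mu_0-\int_DX(\varphi)\,d\mu_g.\tag{B.3}$$

As long as $|\mathbf c|\le\pi$, (B.2) bounds the right side by $C\|\varphi\|_{H^2}$. Taking $\varphi$ to be the two horizontal components of $\mathbf x$ shows that $\mathbf c$ moves with bounded speed, since its vertical component vanishes by symmetry. Hence (B.2) holds on $[u_0,u_0+T_1]\cap[0,T)$ for a uniform $T_1>0$.

On this interval, $\sigma^{-2}$ is bounded in $H^2(S^2)$ and, by (B.3), Lipschitz in time with values in $H^{-2}(S^2)$. By interpolation it is Hölder in time, with exponent $(1-\epsilon)/4$, with values in $H^{1+\epsilon}\subset C^0$. Thus $\sigma^{\pm1}$ is bounded in $C^s$ for every $s<1$.

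**Higher derivatives.** Fix $p>6$ and $1-1/p<s<1$. The Schwarz integral obeys $|h'(z)|\le C(1-|z|)^{s-1}$, so $X$ is bounded in $W^{1,p}(D)$. The Gagliardo–Nirenberg inequality gives

$$\|\nabla^2\sigma\|_{L^{2p}}^2\le C\,\|\sigma\|_{W^{4,p}}^{\theta}\,\|\sigma\|_{H^2}^{2-\theta},\qquad \theta=\frac{2p-2}{3p-2}<1.$$

At each time, therefore, $\|f[\sigma]\|_{L^p}\le C(1+\|\sigma\|^\theta_{W^{4,p}})$.

Let $\chi(u)\in[0,1]$ vanish near $u_0$, and apply the $L^p$ estimate to $v=\chi\sigma$ on any compact subinterval. Since $\chi\le\chi^\theta$,

$$\|v\|_{W^{4,1}_p}\le C\left(1+\|v\|^\theta_{W^{4,1}_p}\right).$$

This bounds $v$ in $W^{4,1}_p\subset C^{4-6/p}$. The Schauder bootstrap then bounds all derivatives of $\sigma$ on $[u_0+\epsilon,u_0+T_1]\cap[0,T)$, for every $\epsilon>0$.

If $T$ were finite, we could choose $u_0>T-T_1$. The solution would have a smooth positive limit at $u=T$, and section B.2 would extend it, contradicting maximality. So $T=\infty$. Choosing $u_0=u_j-T_1/2$ and applying the Arzelà–Ascoli theorem gives the second statement of the lemma. ∎
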